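\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\bbE{\mathbb E}\def\bbF{\mathbb F}\def\one{\mathbf 1}
\def\sfP{\mathsf P}\def\sfQ{\mathsf Q}
\def\clE{\mathcal E}\def\clG{\mathcal G}\def\clJ{\mathcal J}

\begin{document}

\title{Moderate Deviation and Decoding Latency:\\
Passing the Inverse-Gap Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar-like codes now attain the optimal trade-off among the exponents of block length $N$, gap to capacity $\varepsilon$, and block error probability. Less is known about a fourth quantity, the latency of a fully parallel decoder. Outside erasure-like channels, the available bounds for message passing, successive cancellation, and concatenation are all $1/\varepsilon$ or worse.

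We bring the latency down to $\varepsilon^{-1/2}$, up to an arbitrarily small loss in the exponent, without giving up any of the trade-off. Take any discrete memoryless channel, any $\beta,\mu>0$ with $\beta+2/\mu<1$, and any $\lambda>1/(2\mu)$. Then there are codes with gap $N^{-1/\mu}$, error probability $\exp(-N^\beta)$, and a decoding circuit of depth $N^\lambda$. (See Corollary~\ref{cor:root}.)

This circuit has quasi-polynomial size. With polynomial size we obtain a weaker bound that is still $o(1/\varepsilon)$.
\end{abstract}

\section{Introduction}

\subsection{Four Measures of a Code}

Let $W$ be a discrete memoryless channel with Shannon capacity $I(W)$. A code has a block length $N$, a gap to capacity $\varepsilon=I(W)-R$, and a block error probability $P$. Its decoder has a \emph{latency}, the time it takes when operations that do not depend on each other run together.

\subsubsection{Error Exponent and Scaling Exponent Regimes}

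Ar\i kan's polar codes \cite{Arikan09} reach $P\le\exp(-N^\beta)$ at fixed gap for every $\beta<1/2$ \cite{AT09}. Larger kernels allow every $\beta<1$ \cite{KSU10}.

At fixed $P$, polar codes reach $\varepsilon=O(N^{-1/\mu})$ for a finite $\mu$ \cite{HAU14,GX15}. Larger kernels allow every $\mu>2$, on erasure channels \cite{FHMV17} and on binary-input symmetric channels \cite{GRY19}.

\subsubsection{Moderate Deviations Regime}

The pairs $(\beta,\mu)$ that can be reached together were studied in \cite{GX15,MHU16}. Wang and Duursma \cite{WD18} gave a region for the classical kernel that contains both extremes.

They later reached all of $\beta+2/\mu<1$ on every discrete memoryless channel \cite{WD21}. When the dispersion is positive, no code has $\beta+2/\mu>1$ \cite{AW14}. The total number of operations has been reduced as well \cite{WD19}.

\subsubsection{Latency}

Khandekar and McEliece \cite{KM01} proposed measuring decoding effort against the gap, and conjectured growth like $\varepsilon^{-1}\log\varepsilon^{-1}$ per bit for message passing. Sason and Wiechman \cite{SW09} proved that $\Omega(1/\varepsilon)$ iterations are needed for broad families of graph ensembles, even on erasure channels.

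For polar codes, Mondelli, Hashemi, Cioffi, and Goldsmith \cite{MHCG21} proved that simplified successive cancellation has latency $O(N^{1-1/\mu})$. This is the closest earlier result. In terms of the gap it reads $\varepsilon^{1-\mu}$, which would still be $1/\varepsilon$ at the ideal value $\mu=2$.

Concatenation \cite{Forney66} searches an inner code of length about $\varepsilon^{-2}$. That takes exponential size, and depth about $\varepsilon^{-2}$ with bounded fan-in.

Erasure channels are special because linear systems can be solved in polylogarithmic depth. For the binary symmetric channel, we know of no earlier decoder with latency $o(1/\varepsilon)$.

The rest of this section explains informally how we reach $\varepsilon^{-1/2}$. No proof depends on it.

\subsection{Where the Rounds Come From}

Call a bit \emph{soft} if, given what the decoder has seen, it is neither determined nor uniform. Other bits are cheap. Across many independent blocks, an erasure code supplies the uniform bits in one round of linear algebra and loses almost no rate. A soft bit can be treated as an erasure too, at a loss of less than one bit.

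Suppose a block of $m$ channel uses has been rewritten as $T$ successive rows of bits, with at most one soft bit in each row. The latency is then about $T$ and the gap about $T/m$. So we want $m$ as large as possible for a given $T$.

Blocks grow by merging. Take $M$ blocks, join their $c$th rows into a vector $V_c$, and reveal random parity checks of $V_c$ one by one. The checks are nearly uniform until their number reaches a threshold, the surprisal of $V_c$. After that they are nearly determined. They form the rows of the merged block.

\subsection{The Main Obstacle}

The threshold is random, with a spread of about $\sqrt M$. If $V_{c+1}$ waits until $V_c$ is surely finished, each old row becomes $v\approx\sqrt M$ new rows. Each merge then multiplies $T$ by $v$ and $m$ by $v^2$. Hence $m\approx T^2$ and $T\approx1/\varepsilon$, whatever the kernel size.

\subsection{Bypassing the Obstacle: Staircases of Staircases}

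Let every new row hold one check of \emph{every} $V_c$. Stagger the checks so that $V_c$ is expected to reach its threshold in row $vc$.

The early checks of $V_{c+1}$ cannot be interpreted before $V_c$ is known. They are uniform, however, so nothing is lost as long as the thresholds are reached in order. Every row then has the form
\[
\underbrace{\bullet\ \bullet\ \cdots\ \bullet}_{\text{determined}}\
\underbrace{\ \ast\ }_{\text{cursor}}\
\underbrace{?\ \ ?\ \cdots\ ?}_{\text{uniform}}
\]
and the cursor moves right about once in $v$ rows.

Order depends on the \emph{difference} between consecutive thresholds, not on their spread. If the $M$ merged blocks are themselves staircases, that difference is small. Only about $M/v$ cursors move between two consecutive rows, so it fluctuates by about $\sqrt{M/v}$.

We need $\sqrt{M/v}\ll v$, which allows $M$ to be nearly $v^3$. Hence $m\approx T^3$ and $T\approx\varepsilon^{-1/2}$.

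Several ingredients are borrowed.
\begin{itemize}
\item Diagonal layouts go back to Foschini \cite{Foschini96}. Hassani and Urbanke \cite{HU13} put Reed--Solomon codes across a staircase of independent polar blocks. Here the staggered objects are consecutive, dependent steps of one decoder, and the construction is iterated.
\item Outer codes across nested inner codes are due to Blokh and Zyablov \cite{BZ74}. See \cite{ZM16} for an incremental-redundancy version.
\item Our stopping rule is the threshold rule of variable-length coding \cite{PPV11}.
\item Comparing the true law with a sampled one in total variation follows \cite{HY13}. The input map is Gallager's \cite{Gallager68}.
\end{itemize}

\section{Preliminary}

\subsection{Codes and Circuits}

Alphabets are finite and logarithms are binary. The error probability $P$ is averaged over uniform messages. Encoders and decoders are Boolean circuits of fan-in two, and latency means depth.

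We write $\|\cdot\|$ for total variation distance. The letter $C$ denotes absolute constants that may change from line to line.

\subsection{Coins}

The \emph{surprisal} of an outcome is minus the logarithm of its probability. A \emph{coin} is a law $(p,1-p)$ on $\bbF_2$. Put $g=(1-2p)^2$ and define the \emph{softness} of the coin as
\[\sigma=g\sqrt{1-g}\in[0,1].\]
It vanishes exactly for fair coins and deterministic coins. The softness of a product of coins is the sum of their softnesses.

A coin is \emph{balanced} if $g\le1/4$. Let $b=1$ for a balanced coin and $b=0$ otherwise, and let $\ell$ be the surprisal of a toss. With the even convex function $\phi(x)=x^22^{|x|/4}$,
\begin{equation}\label{eq:coin}
\bbE\,\phi(\ell-b)\le C\sigma,\qquad|\bbE\,\ell-b|\le C\sigma.
\end{equation}
Indeed, a balanced coin has $|\ell-1|\le C\sqrt g$ and $0\le1-\bbE\,\ell\le g\le C\sigma$. For an unbalanced coin with $p<1/4$, both left sides are at most $C\sqrt p$, while $\sigma\ge\sqrt{3p}/4$.

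\subsection{Lemmata, Old and New}

Besides the Chernoff and Hoeffding bounds, we use three standard facts.

\begin{lemma}[Bernstein]\label{lem:bern}
If $x_i$ are independent and $\sum_i\bbE\,\phi(x_i)\le S$, then
\[\Pr\Bigl(\Bigl|\sum_i(x_i-\bbE x_i)\Bigr|\ge r\Bigr)
\le2e^{-\min(r^2/(2S),\,r/12)}.\]
\end{lemma}
\begin{IEEEproof}
For $|\alpha|\le1/6$ we have $e^{\alpha x}\le1+\alpha x+\alpha^2\phi(x)/2$. Apply Markov's inequality with $\alpha=\pm\min(r/S,1/6)$.
\end{IEEEproof}

\begin{lemma}[Leftover hashing \cite{ILL89}]\label{lem:hash}
Let $V\in\bbF_2^d$ take each value with probability at most $2^{-t}$. Let $a_1,\dots,a_j\in\bbF_2^d$ be uniform and independent of each other and of $V$. Then $(a_i,\langle a_i,V\rangle)_{i\le j}$ is within $2^{(j-t)/2}$ of uniform in total variation.
\end{lemma}

\begin{lemma}[Reed--Solomon syndromes]\label{lem:rs}
Consider words of length $n'\le2^L$ over $\bbF_{2^L}$. For every $r$ there is a linear syndrome of at most $r$ symbols with the following property. The word can be recovered from its syndrome and a copy with $e$ erasures and $e'$ errors whenever $e+2e'\le r$. This takes size $(n'L)^{O(1)}$ and depth $L^{O(1)}$.
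\end{lemma}
\begin{IEEEproof}
If $r\ge n'$, use the word itself. Otherwise use a Reed--Solomon code. Decoding reduces to linear systems \cite{WB86}, which can be solved over finite fields in polynomial size and polylogarithmic depth \cite{Mulmuley87}.
\end{IEEEproof}

The next lemma says that random checks pass from uniform to determined with bounded total softness, whatever the law being checked.

\begin{lemma}\label{lem:column}
Let $V$ have any law $q$ on $\bbF_2^d$, and put $t=-\log q(V)$. Let $a_1,a_2,\dots$ be uniform and independent of each other and of $V$, and put $z_j=\langle a_j,V\rangle$.

The law of $z_j$ given $a_1,\dots,a_j$ and $z_1,\dots,z_{j-1}$ is a coin. Let $\sigma_j$ be its softness, let $\ell_j$ be the surprisal of $z_j$, and put $\zeta_j=\ell_j-\one[j\le\lceil t\rceil]$. Then
\[\bbE\sum_{j\ge1}\bigl(\sigma_j+\phi(\zeta_j)\bigr)\le C.\]
\end{lemma}
\begin{IEEEproof}
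See Appendix~\ref{pf:column}.
\end{IEEEproof}

\section{Main Result}

\begin{theorem}\label{thm:main}
There is an absolute integer $K$ such that the following holds for every discrete memoryless channel $W$ and all large $N$. Put $L=\lceil20\log N\rceil$. Let $v,M,J,F$ be positive integers with
\[v^2\le M\le\frac{v^3}{K^2L},\qquad M^J\le N,\qquad F\ge L.\]
Then there is a code of length $N$ with $P\le e^{-F}$ and
\begin{equation}\label{eq:gap}
I(W)-R\le v^8\Bigl(\Bigl(\frac vM\Bigr)^J+\frac{Fv^{2J}}N\Bigr).
\end{equation}
Its encoder has size $N^{O(1)}$ and depth $O(\log N)$. Its decoder has size $2^{O(v^2/L)}$ and depth $v^{J+O(1)}$.
\end{theorem}
\begin{IEEEproof}
An outline is in Section~\ref{sec:sketch} and the full argument is in Section~\ref{sec:proof}.
\end{IEEEproof}

\begin{corollary}\label{cor:root}
Let $\beta,\mu>0$ satisfy $\beta+2/\mu<1$, and let $\lambda>1/(2\mu)$. On every discrete memoryless channel and for all large $N$, some code has
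\[P\le\exp(-N^\beta),\qquad I(W)-R\le N^{-1/\mu},\]
and a decoder of depth at most $N^\lambda$ and size $2^{(\log N)^{O(1)}}$. In particular, depth $N^{1/4}$ suffices throughout this region.
\end{corollary}

\begin{corollary}\label{cor:poly}
Let $\beta,\mu>0$ satisfy $\beta+3/\mu\le1$. Then the same bounds on $P$ and $I(W)-R$ hold with a decoder of polynomial size and depth $N^{1/\mu-\Omega(1/\log\log N)}$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{pf:cor} for both corollaries.
\end{IEEEproof}

The codes are obtained by a random choice and an averaging argument. We do not give an algorithm that constructs them.

\section{Sketch of Proof of Theorem~\ref{thm:main}}\label{sec:sketch}

\subsection{Grow the Forest}
The channel uses are the leaves of $n\approx N/M^J$ trees of height $J$. Each inner node arranges random checks of its children's rows in a staircase. A root has $T\approx v^J$ rows.

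\subsection{Predict the Rows}
Each node announces the law of its next row, using its children's announcements. Only the cursor cell can be soft.

\subsection{Keep the Staircase in Order}
If the children's surprisal changes slowly from row to row, the parent's thresholds arrive in order. If they arrive in order, the parent's surprisal changes slowly. The bound on the change is the same at every height.

\subsection{Estimate the Error Probability, Gap, and Latency}
One Reed--Solomon syndrome per row completes that row for all roots at once, so about $T$ rounds suffice. Up to powers of $v$, the cursor cells cost $nT$ bits and protection against $F$ failures costs $FT^2$ bits. These are the two terms of \eqref{eq:gap}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Discretization}

Let $k=\lceil2\log N\rceil$. Map $\bbF_2^k$ to the input alphabet so that the image of the uniform law is within $2^{-k}$, letter by letter, of a capacity-achieving law.

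With uniform input $u\in\bbF_2^k$ and output $y$, write the posterior of $u$ as $2^{-k+\imath(u;y)}$. For large $N$ we have $|\imath|\le k$ almost surely, and
\[I:=\bbE\,\imath\ge I(W)-1/N.\]

Set $\delta=2^{-L}$ and $S=v^2/(KL)$. The hypotheses give
\[S\ge v\ge K^2L,\qquad M\le vS/K.\]
Define $T_0=kv$ and $T_{h+1}=v(T_h+2)$. Since $T_{h+1}+3\le v(T_h+3)$, we have $v^h\le T_h\le v^{h+2}$. Write $T=T_J$, so that $T\le v^{3J}\le N^{3/2}$.

\subsection{Grow the Forest}

Make the $N$ channel uses the leaves of $n=\lceil N/M^J\rceil$ trees. Every leaf is at distance $J$ from its root, and every inner node has at most $M$ children. A node of height $h$ owns a binary \emph{array} with $T_h$ rows and an independent \emph{dither} $\theta$, uniform on $\{1,\dots,v\}$.

The array of a leaf has one column. It holds bit $i$ of the input $u$ in row $(i-1)v+\theta$, and zeros elsewhere.

The array of a node of height $h+1$ has $T_h$ columns. Let $V_c$ be the concatenation of the $c$th rows of its children. Draw independent uniform vectors $a_{c,j}$, and call $\langle a_{c,j},V_c\rangle$ the $j$th \emph{check} of column $c$, for $j\ge1$. Put
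\[o_c=vc+\theta-\lfloor\bar\Lambda_c\rfloor,\]
where the constants $\bar\Lambda_c\ge0$ will be fixed in \eqref{eq:center}. Check $j$ goes in row $o_c+j$ of column $c$, with three conventions.
\begin{itemize}
\item Checks with $o_c+j\le0$ lie above the array and are called \emph{frozen}.
\item Checks below the last row are unused.
\item Cells in rows $1,\dots,o_c$ hold new independent uniform bits, called \emph{fillers}.
\end{itemize}

The dithers and the vectors $a_{c,j}$ form the \emph{design}. Let $\mathbf x$ be the vector of all input bits and all fillers. Given the design, every cell and every frozen check is a linear form in $\mathbf x$.

\subsection{Predict the Rows}

Each node has a \emph{predictor}, which knows the design, channel outputs, and frozen checks of its subtree. It is fed the rows of the array in order. Before each row it either aborts or announces a product of coins as the law of that row. Coins left of a \emph{cursor} are deterministic, and coins right of it are fair.

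At a leaf the cursor stays on the only column. The predictor announces the posterior of the next cell given $y$ and the earlier cells, rounded to a multiple of $\delta^2$. It aborts if this posterior is undefined.

At an inner node, suppose the children have been fed $V_1,\dots,V_{c-1}$. The product of their announcements is a law $q$ for $V_c$. Abort if the softness of $q$ exceeds $S$.

Otherwise split the coordinates into balanced and unbalanced ones. Let $H'$ and $H''$ be integers within $1$ of the entropies of the two parts, and put $H=H'+H''$. Let $\clG$ consist of the vectors whose two parts have surprisals within $\lfloor v/40\rfloor$ of $H'$ and $H''$ respectively.

Since $v^2/S=KL$, Formula~\eqref{eq:coin} and Lemma~\ref{lem:bern} give
\begin{equation}\label{eq:typical}
q(\clG)\ge1-\delta
\end{equation}
when $K$ is large. Let $\tilde q$ be $q$ conditioned on $\clG$, and put
\[t(V)=-\log\tilde q(V),\qquad j_0=\max(0,H-\lceil v/8\rceil).\]
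Every $V\in\clG$ satisfies
\begin{equation}\label{eq:window}
|t(V)-H|\le v/16,\qquad0\le\lceil t(V)\rceil-j_0<v/4.
\end{equation}

Column $c$ is handled by three rules.
\begin{enumerate}
\item Fillers and the first $j_0$ checks are announced as fair.
\item A later check is announced with its conditional law, given the design and the earlier checks, when $V_c\sim\tilde q$.

Abort if no member of $\clG$ matches the earlier checks. Also abort if the matrix with rows $a_{c,1},\dots,a_{c,j_0}$, restricted to the $D$ balanced coordinates, has more than $2^L(1+2^{D-j_0})$ null vectors.
\item The column \emph{closes} as soon as some $V\in\clG$ has matched the first $\lceil-\log q(V)\rceil+L$ checks. This $V$ is declared to be $V_c$ and is fed to the children, with ties broken lexicographically. Later checks are announced as the values computed from it.
\end{enumerate}

The cursor starts on column $1$ and moves one column right after each closure. The predictor aborts if the cursor arrives at a column of which more than $j_0$ checks, frozen ones included, have already passed. It also aborts if a child does, or if a column is still open after the last row.

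\subsection{Keep the Staircase in Order}

The \emph{outcome} of a node consists of the design, outputs, frozen checks, and arrays of its subtree. We compare two laws for it.
\begin{itemize}
\item Under $\sfP$, the vector $\mathbf x$ is uniform, the inputs pass through $W$, and all checks take their true values.
\item Under $\sfQ$, the design and outputs have the same law as under $\sfP$. The frozen checks are independent fair coins. Each row of the node's array is drawn from its announced law, and the lower arrays are those declared. An abort is an extra outcome.
\end{itemize}

Let $\Lambda_s$ be the surprisal of row $s$ under its announced law, and $\Sigma_s$ the softness of that law. Note that $\Sigma_s\le1$. Let $U_s$ count the cells right of the cursor in row $s$.

Set $\Sigma_0=\Lambda_{T_h+1}=0$. Let $\Lambda_0$ be $0$ at a leaf and the number of columns at an inner node. Put
\[\eta_h=(2M)^hT_h\delta\le N^{-16}.\]

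\begin{proposition}\label{pro:order}
There is an absolute constant $C_0$ such that, for $K$ large and suitable $\bar\Lambda_c$, every node of height $h\le J$ satisfies
\begin{equation}\label{eq:tv}
\|\sfP-\sfQ\|\le\eta_h.
\end{equation}
Moreover, the experiment $\sfQ$, enlarged by auxiliary randomness, has an event $\clE$ of probability at least $1-\eta_h$ on which there is no abort. It satisfies
\begin{equation}\label{eq:smooth}
\bbE\Bigl[\Sigma_s+\phi\Bigl(\frac{\Lambda_{s+1}-\Lambda_s}3\Bigr)
\Bigm|\clE\Bigr]\le\frac{C_0}v
\end{equation}
for $0\le s\le T_h$. There are also constants $\nu_s$ such that, on $\clE$ and for $1\le s\le T_h$,
\begin{equation}\label{eq:range}
|U_s-\nu_s|\le Lv^{h/2},\qquad U_s\le\Lambda_s\le U_s+L.
\end{equation}
\end{proposition}

\begin{IEEEproof}
At a leaf, rounding costs at most $k\delta^2$ in total variation. Let $\clE$ say that every row has surprisal at most $L$, and take $\nu_s=0$. A coin toss has surprisal above $L$ with probability at most $\delta$. A given row carries an input bit with probability $1/v$, and $\bbE\,\phi(\ell)\le C$ for every coin. All claims follow.

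Now take a node of height $h+1$, and assume the claims for its children.

\emph{Step 1: the children.}
Let $\sfQ_1$ be the experiment in which the children run independently under their own laws $\sfQ$, and the node's checks take their true values. Then $\|\sfP-\sfQ_1\|\le M\eta_h$. In $\sfQ_1$, the law of $V_c$ given the past is exactly $q$.

Mark the quantities of child $i$ by a superscript. Define
\begin{equation}\label{eq:center}
\bar\Lambda_c=\sum_i\bbE[\Lambda^i_c\mid\clE^i],\qquad
Y_c=\sum_i\Lambda^i_c-\bar\Lambda_c,
\end{equation}
so that $Y_0=Y_{T_h+1}=0$.

Conditioning on all $\clE^i$ keeps the children independent. Under this conditioning, each of the following fails with probability at most $\delta$ for a given $c$:
\begin{align}
\textstyle\sum_i\Sigma^i_c&\le S,\label{eq:b1}\\
|Y_{c+1}-Y_c|&\le v/4,\label{eq:b2}\\
|Y_c|&\le3Lv^{h/2}\sqrt{ML}.\label{eq:b3}
\end{align}
To see this, take $K\ge2C_0$. The bounds \eqref{eq:smooth} then sum over the children to at most $S/2$. Chernoff's bound gives \eqref{eq:b1} with failure probability $e^{-S/6}$. Lemma~\ref{lem:bern} with $r=v/12$ gives \eqref{eq:b2} for large $K$. Hoeffding's bound gives \eqref{eq:b3}, because \eqref{eq:range} confines each $\Lambda^i_c$ to an interval of length $3Lv^{h/2}$.

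\emph{Step 2: one column at a time.}
Let $\sfQ_2$ be like $\sfQ_1$, but draw each $V_c$ from $\tilde q$, and abort if the softness exceeds $S$. Couple the two by sharing $V_c$ while it lies in $\clG$. By \eqref{eq:typical}, the probability that \eqref{eq:b1} holds throughout and yet they differ is at most $T_h\delta$.

Let $\sfQ_3$ generate the columns one after another, drawing the checks of each according to Rules 1--3 and ignoring their row positions. We couple one column of $\sfQ_2$ with one column of $\sfQ_3$, given the same past.
\begin{itemize}
\item If $j_0>0$, then $t(V)-j_0\ge v/16\ge2L$ on $\clG$. By Lemma~\ref{lem:hash}, the first $j_0$ checks can be made equal except with probability $\delta$. Later checks have the same conditional laws until closure.
\item The expected number of null vectors in Rule 2 is at most $1+2^{D-j_0}$. That abort therefore has probability at most $\delta$.
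\item In $\sfQ_2$, a vector $V\ne V_c$ passes the test of Rule 3 with probability at most $q(V)\delta$. So a wrong closure has probability at most $\delta$.
\end{itemize}
Except with probability $3T_h\delta$, therefore, $\sfQ_3$ has the same checks as $\sfQ_2$ and declares the same vectors $V_c$.

\emph{Step 3: the order.}
Suppose that all $\clE^i$ hold, that \eqref{eq:b1}--\eqref{eq:b3} hold, and that both couplings succeed. Define the threshold rows
\[\tau_c=o_c+\lceil t(V_c)\rceil,\]
together with $\tau_0=\theta$ and $\tau_{T_h+1}=v(T_h+1)+\theta$.

Since $-\log q(V_c)=\sum_i\Lambda^i_c$, the number $\tau_c-vc-\theta-Y_c$ lies in $[-1,2]$. By \eqref{eq:b2},
\begin{equation}\label{eq:space}
\tau_{c+1}-\tau_c\ge v/2\qquad(0\le c\le T_h).
\end{equation}

Call a row \emph{active} for column $c$ if it holds a check after the first $j_0$ and no later than the closure. By \eqref{eq:window} and Rule 3, active rows are at distance less than $v/4$ from $\tau_c$. So the active intervals are disjoint, increase with $c$, and lie inside the array.

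Now run $\sfQ$ with the same random number for each filler and check as $\sfQ_3$ used. By induction on $c$, the cursor reaches column $c$ no later than its first active row. All earlier entries of that column are fair coins in both experiments. Thus $\sfQ$ produces the same outcome.

Let $\clE$ be the event assumed in this step, intersected with the event that no cursor cell has surprisal above $L$. Its complement has probability at most
\[M\eta_h+(7T_h+3+T_{h+1})\delta\le M\eta_h+2T_{h+1}\delta.\]
Since $2M\eta_h+2T_{h+1}\delta\le\eta_{h+1}$, this proves both \eqref{eq:tv} and the bound on the probability of $\clE$.

On $\clE$, Formula~\eqref{eq:b3} puts the closure of column $c$ within $3Lv^{h/2}\sqrt{ML}+2v$ rows of row $vc$. Also $\sqrt{ML}\le v^{3/2}/K$. Hence the cursor in row $s$ differs from a constant by at most
\[3Lv^{(h+1)/2}/K+3\le Lv^{(h+1)/2}.\]
This proves \eqref{eq:range}.

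\emph{Step 4: slow change.}
In $\sfQ_2$, apply Lemma~\ref{lem:column} to column $c$ with the law $\tilde q$. Write $\psi_{c,j}=\sigma_j+\phi(\zeta_j)$, and set $\psi_{c,j}=0$ for $j\le0$ or after an abort. Given everything that precedes the draw of $V_c$, the expectation of $\sum_j\psi_{c,j}$ is at most $C$.

On $\clE$, cells above the active interval of their column have surprisal $1$, and cells below it have surprisal $0$. Therefore
\begin{equation}\label{eq:count}
\Lambda_s=\#\{1\le c\le T_h:\tau_c\ge s\}+Z_s.
\end{equation}
If row $s$ is active for column $c$, then $Z_s$ is that column's $\zeta_{s-o_c}$, and $\Sigma_s+\phi(Z_s)=\psi_{c,s-o_c}$. If it is active for no column, then $Z_s=\Sigma_s=0$. This covers $s=0$ and $s=T_{h+1}+1$ as well.

Let $H_c$ be the value of $H$ in column $c$. Let $\clJ_s$ consist of the first nine columns, or all of them if there are fewer, that satisfy
\[\bigl|vc-\lfloor\bar\Lambda_c\rfloor+H_c-s\bigr|\le2v.\]
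Membership of $c$ is decided before $V_c$ is drawn and does not involve $\theta$.

On $\clE$, Formula~\eqref{eq:window} shows that every column with $|\tau_c-s|<v/4$ satisfies this inequality. Conversely, a column that satisfies it has $|\tau_c-\theta-s|\le2.1v$, and \eqref{eq:space} allows at most nine of those. So $\clJ_s$ contains every column that matters for row $s$.

In $\sfQ_2$, the dither $\theta$ is independent of $\clJ_s$, the $\psi_{c,j}$, and the $t(V_c)$. Its $v$ values give $v$ different indices $s-o_c$. Hence
\begin{align*}
\bbE\bigl[(\Sigma_s+\phi(Z_s))\one_\clE\bigr]
&\le\bbE\sum_{c\in\clJ_s}\psi_{c,s-o_c}\\
&\le\frac1v\,\bbE\sum_{c\in\clJ_s}\sum_j\psi_{c,j}\le\frac{9C}v.
\end{align*}
In the same way, the probability that $\clE$ holds and some column has $\tau_c=s$ is at most $9/v$.

By \eqref{eq:count}, the difference $\Lambda_{s+1}-\Lambda_s$ equals $Z_{s+1}-Z_s$ minus the indicator that some column has $\tau_c=s$. Convexity of $\phi$ and $\Pr(\clE)\ge1/2$ now give \eqref{eq:smooth}.

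The constant obtained depends only on Lemma~\ref{lem:column}. It does not depend on $K$, on $h$, or on the constant assumed for the children. So we may fix $C_0$ first and $K$ afterwards.
\end{IEEEproof}

\subsection{Tie the Trees Together}

From here on we work under $\sfP$. An inner node is \emph{faulty} if its predictor, fed the true array, aborts, gives a true row probability zero, or declares a wrong $V_c$. Under $\sfQ$ only the first of these can occur. By Proposition~\ref{pro:order}, a node is faulty with probability at most $2\eta_J$.

A tree is \emph{good} if
\begin{itemize}
\item its root is not faulty;
\item the root has $|U_s-\nu_s|\le L\sqrt T$ for all $s$; and
\item given the design and outputs, its outcome is at least half as likely under $\sfQ$ as under $\sfP$.
\end{itemize}
The first two conditions hold on $\clE$, so together they fail with probability at most $2\eta_J$. By \eqref{eq:tv}, the third fails with probability at most $2\eta_J$. A tree is thus bad with probability at most $N^{-15}$.

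Let $\bar U_s$ be the sum over the roots of $\bbE[U_s\mid\text{good}]$. Cut every row of every array into symbols of $L$ consecutive bits, padding with zeros. The \emph{syndrome} of $\mathbf x$ has three parts:
\begin{enumerate}
\item all frozen checks;
\item for each $s\le T$, a Reed--Solomon syndrome of the $s$th rows of all roots, with
\[r_s=\lceil\bar U_s/L\rceil+3n+3FT;\]
\item for each $h<J$, a Reed--Solomon syndrome of all arrays of height $h$, with $r=2FMT^2$.
\end{enumerate}
All these words have length at most $NT^2\le2^L$, so Lemma~\ref{lem:rs} applies. The decoder is given the syndrome and works in two passes.

\emph{First pass.} For $s=1,\dots,T$, each root announces its next row. Cells left of the cursor take their announced values, and symbols that contain any other cell are erased. An aborted root is erased entirely. Part 2 of the syndrome corrects the rows, which are then fed to the roots.

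\emph{Second pass.} For $h=J,\dots,1$, run a fresh predictor on each array of height $h$ to obtain its children's arrays. Use zeros after an abort. Correct these arrays with part 3.

At the end the decoder holds every array, and hence $\mathbf x$.

\subsection{Estimate the Error Probability}

Nodes of the same height are independent. The probability of more than $F$ faulty nodes at a given height is thus at most $(N\cdot N^{-15})^F\le e^{-2F}$. The same bound holds for more than $F$ bad trees.

Given which trees are good, the good trees remain independent. By Hoeffding's bound, for each $s$,
\[\sum_{\text{good roots}}U_s\le\bar U_s+2L\sqrt{TnF}\le\bar U_s+L(n+FT)\]
except with probability $e^{-2F}$.

Suppose none of these exceptions occurs. Assume that the first pass has recovered the rows before $s$. A good root then causes no errors and at most $U_s/L+2$ erasures. A bad root spoils at most $T$ symbols. So erasures plus twice the errors number at most $r_s$, and row $s$ is recovered.

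In the second pass, at most $FM$ arrays of each height are wrong before correction. They contain at most $FMT^2$ symbols, so they are corrected too.

Averaged over designs, the failure probability is therefore at most
\begin{equation}\label{eq:error}
(J+1+T)e^{-2F}\le e^{-F}/4.
\end{equation}

\subsection{Estimate the Gap to Capacity}

Consider a tree with $m$ leaves, $f$ fillers, and $f'$ frozen checks. Put $X=km+f-f'$. Given the design and outputs, its outcome has probability $2^{-km-f+\sum\imath}$ under $\sfP$, where the sum is over the leaves. Under $\sfQ$ the probability is at most $2^{-f'-\sum_sU_s}$. A good tree therefore satisfies
\[X-\sum_sU_s\ge\sum\imath-1.\]

The difference $f-f'$ is the sum of the offsets $o_c$ in the tree, and $\bar\Lambda_c\le M(T+L)$ by \eqref{eq:range}. So $|X|$ and $|\sum\imath|$ are at most $N^7$. Conditioning on goodness changes their expectations by $o(1)$. Summing over the trees,
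\[\bbE\sum X-\sum_s\bar U_s\ge NI-2n.\]

The variable $\sum X$ is an affine function of the dithers, so it is symmetric about its mean. It is at least that mean with probability at least $1/2$. By \eqref{eq:error} and Markov's inequality, a design has failure probability at most $e^{-F}$ with probability at least $3/4$. Fix a design with both properties.

Next fix a value of the syndrome given which the failure probability is at most $e^{-F}$. The vectors $\mathbf x$ with this syndrome form an affine space, on which $\mathbf x$ is uniform. We take them as the messages. The encoder applies an affine map to obtain $\mathbf x$ and sends the image of each $u$. The fillers are not sent, but the decoder recovers them.

The dimension of this space is at least
\begin{align*}
&\sum X-L\sum_sr_s-2JLFMT^2\\
&\qquad\ge NI-5LnT-5JLMFT^2.
\end{align*}
Now use $n\le2N/M^J$, $T\le v^{J+2}$, $LM\le v^3$, $5J\le v$, and $I\ge I(W)-1/N$. This gives \eqref{eq:gap}.

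\subsection{Estimate the Latency}

To apply Rules 2 and 3, it suffices to list the members of $\clG$ that match the first $j_0$ checks, with their weights $q(V)$. The normalization $q(\clG)$ is never needed.

By \eqref{eq:coin}, we have $H''=O(S)$ and $D\le H+O(S)$. The unbalanced part of a member of $\clG$ has probability at least $2^{-H''-v/40}$, and at most $M$ of its coordinates are not deterministic. Extend a list of patterns through these coordinates one at a time, dropping the prefixes whose probability is below that bound. The list never has more than $2^{O(S)}$ entries.

For each pattern, the first $j_0$ checks are a linear system in the balanced coordinates. Unless Rule 2 aborts, it has $2^{O(S)}$ solutions, since $D-j_0=O(S)$. List them in parallel and keep those in $\clG$.

The arithmetic can be exact. If the probabilities at height $h$ are ratios of $B_h$-bit integers, a common denominator gives $B_{h+1}\le M(B_h+T)$. Hence $B_J=N^{O(1)}$. The integers $H'$ and $H''$ can be obtained by table lookup from $O(\log M)$ leading bits of each cursor probability.

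So an update of one node consists of $O(M)$ stages of sorting, integer arithmetic, and linear algebra. Each stage handles $2^{O(S)}$ items of $N^{O(1)}$ bits. The update has size $2^{O(S)}$ and depth $v^{O(1)}$.

Feeding a row to a node closes at most one of its columns, and so feeds at most one row to each child. A round is therefore one sweep down the heights and one sweep up, in which a node that receives no row keeps its state. The two passes take at most $3T$ rounds and $T+J$ uses of Lemma~\ref{lem:rs}.

\subsection{Summary}

The code has $P\le e^{-F}$ and satisfies \eqref{eq:gap}. Its encoder is an affine map followed by lookups on $k$ bits, so it has polynomial size and depth $O(\log N)$. Its decoder ends with an affine map from $\mathbf x$ to the message bits. It has size $2^{O(v^2/L)}$ and depth $Tv^{O(1)}=v^{J+O(1)}$. Theorem~\ref{thm:main} follows.

\section{Future Works}

\subsection{Regarding Polynomial Size}

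We did not obtain a smaller latency exponent at polynomial size. Order must hold with inverse-polynomial failure probability, which forces $M\lesssim v^3/\log N$. The lists have polynomial size only when $v=O(\log N)$, and then $M$ exceeds $v^2$ by just a constant factor. A cheap way to tolerate occasional disorder would remove this restriction.

\subsection{Regarding Lower Bounds}

We prove no lower bound on latency. In particular, we do not know whether the binary symmetric channel admits a polynomially small gap with a decoder of polylogarithmic depth.

\section{Concluding Remarks}

The region $\beta+2/\mu<1$ can be reached on every discrete memoryless channel with latency close to the square root of the inverse gap. The saving comes from overlapping dependent decoding steps, so that the number of rounds pays only for the change in the threshold from one step to the next.

\begin{thebibliography}{99}
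\bibitem{Arikan09} E.~Ar\i kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{AT09} E.~Ar\i kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. ISIT}, 2009.
\bibitem{KSU10} S.~B. Korada, E.~\c Sa\c so\u glu, and R.~Urbanke, ``Polar codes: Characterization of exponent, bounds, and constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{HAU14} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{GX15} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' arXiv:1304.4321.
\bibitem{FHMV17} A.~Fazeli, S.~H. Hassani, M.~Mondelli, and A.~Vardy, ``Binary linear codes with optimal scaling: Polar codes with large kernels,'' arXiv:1711.01339.
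\bibitem{GRY19} V.~Guruswami, A.~Riazanov, and M.~Ye, ``Ar\i kan meets Shannon: Polar codes with near-optimal convergence to channel capacity,'' arXiv:1911.03858.
\bibitem{MHU16} M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{WD18} H.-P. Wang and I.~Duursma, ``Polar code moderate deviation: Recovering the scaling exponent,'' arXiv:1806.02405.
\bibitem{WD21} H.-P. Wang and I.~Duursma, ``Polar codes' simplicity, random codes' durability,'' arXiv:1912.08995.
\bibitem{AW14} Y.~Altu\u g and A.~B. Wagner, ``Moderate deviations in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{WD19} H.-P. Wang and I.~Duursma, ``Log-logarithmic time pruned polar coding,'' arXiv:1905.13340.
\bibitem{KM01} A.~Khandekar and R.~J. McEliece, ``On the complexity of reliable communication on the erasure channel,'' in \emph{Proc. ISIT}, 2001.
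\bibitem{SW09} I.~Sason and G.~Wiechman, ``Bounds on the number of iterations for turbo-like ensembles over the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{MHCG21} M.~Mondelli, S.~A. Hashemi, J.~M. Cioffi, and A.~Goldsmith, ``Sublinear latency for simplified successive cancellation decoding of polar codes,'' \emph{IEEE Trans. Wireless Commun.}, vol.~20, 2021.
\bibitem{Forney66} G.~D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem{Foschini96} G.~J. Foschini, ``Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas,'' \emph{Bell Labs Tech. J.}, vol.~1, 1996.
\bibitem{HU13} S.~H. Hassani and R.~Urbanke, ``Universal polar codes,'' arXiv:1307.7223.
\bibitem{BZ74} E.~L. Blokh and V.~V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Peredachi Inf.}, vol.~10, 1974.
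\bibitem{ZM16} H.~Zeineddine and M.~M. Mansour, ``Inter-frame coding for broadcast communication,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~34, 2016.
\bibitem{PPV11} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{HY13} J.~Honda and H.~Yamamoto, ``Polar coding without alphabet extension for asymmetric models,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Gallager68} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{ILL89} R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. STOC}, 1989.
\bibitem{WB86} L.~R. Welch and E.~R. Berlekamp, ``Error correction for algebraic block codes,'' U.S. Patent 4,633,470, 1986.
\bibitem{Mulmuley87} K.~Mulmuley, ``A fast parallel algorithm to compute the rank of a matrix over an arbitrary field,'' \emph{Combinatorica}, vol.~7, 1987.
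\end{thebibliography}

\appendix

\subsection{Proof of Lemma~\ref{lem:column}}\label{pf:column}

Write $\tau=\lceil t\rceil$. Let $q_j$ be the posterior of $V$ after $j-1$ checks, and put
\[\pi_j=q_j(V),\qquad\gamma_j=\sum_xq_j(x)^2.\]
Then $\gamma_j$ is the conditional mean of $\pi_j$ given those checks and their vectors. Since $\gamma_j\ge\pi_j^2$, we have $1-\gamma_j\le2(1-\pi_j)$.

Let $g_j$ and $b_j$ be the values of $g$ and $b$ for the $j$th coin. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\bbE[g_j\mid V,a_1,\dots,a_{j-1}]=\gamma_j.
\end{equation}

\emph{After the threshold.} A vector other than $V$ survives $j-1$ checks with probability $2^{1-j}$. So $\bbE[1-\pi_j\mid V]\le2^{\tau+1-j}$, and Jensen's inequality gives
\begin{equation}\label{eq:after}
\bbE\sum_{j>\tau}\sqrt{1-\pi_j}\le4.
\end{equation}

\emph{Before the threshold.} Given all the vectors $a_i$, the process
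\[G_j=2^{-j}/\Pr(z_1,\dots,z_j\mid a_1,\dots,a_j)\]
is a nonnegative supermartingale with $G_0=1$. Its supremum $G^*$ satisfies $\Pr(G^*\ge x)\le1/x$, so $\bbE\log G^*\le\log e$.

For $j\le\tau$ we have $\pi_j=2^{j-1-t}G_{j-1}\le2^{j-\tau}G^*$, and also $\pi_j\le1$. Hence
\begin{equation}\label{eq:before}
\bbE\sum_{j\le\tau}\pi_j\le\bbE\log G^*+3\le5.
\end{equation}

\emph{Softness.} The function $g\sqrt{1-g}$ is concave on $[0,1]$. By \eqref{eq:parseval},
\[\bbE\,\sigma_j\le\bbE\bigl[\gamma_j\sqrt{1-\gamma_j}\bigr]
\le\bbE\bigl[\pi_j\sqrt{2(1-\pi_j)}\bigr].\]
Formulas \eqref{eq:after} and \eqref{eq:before} now give $\bbE\sum_j\sigma_j\le9\sqrt2$.

\emph{Surprisal.} Put $e_j=g_j$ for $j\le\tau$ and $e_j=1-g_j$ for $j>\tau$. If $b_j\ne\one[j\le\tau]$, then $e_j\ge1/4$. Since $\phi(x\pm1)\le C(\phi(x)+1)$,
\[\phi(\zeta_j)\le C\bigl(\phi(\ell_j-b_j)+e_j\bigr).\]
The first terms have bounded expected sum, by \eqref{eq:coin} and the softness bound. The terms $e_j$ with $j>\tau$ have expected sum at most $8$, by \eqref{eq:parseval} and \eqref{eq:after}.

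For $j\le\tau$, draw $V'$ from $q_j$, conditionally independently of $V$, and let $\tau'$ be its threshold. By \eqref{eq:parseval},
\[\bbE\bigl[g_j\one[j\le\tau]\bigr]=\bbE\bigl[q_j(V')\one[j\le\tau]\bigr].\]
Split according to whether $j\le\tau'$. If $\tau'<j\le\tau$, then $V\ne V'$. Because $V$ and $V'$ are exchangeable, the right side is at most
\[\bbE\bigl[\pi_j\one[j\le\tau]\bigr]+\bbE\bigl[(1-\pi_j)\one[j>\tau]\bigr].\]
By \eqref{eq:after} and \eqref{eq:before}, this sums over $j$ to at most $9$. The lemma follows.

\subsection{Proof of Corollaries~\ref{cor:root} and~\ref{cor:poly}}\label{pf:cor}

In both cases take $F=\lceil N^\beta\rceil$, and let $J$ be the least integer with
\[(M/v)^J\ge2v^8N^{1/\mu}.\]
The first term of \eqref{eq:gap} is then at most $N^{-1/\mu}/2$.

For Corollary~\ref{cor:root}, fix an integer $A\ge2$. Take $v=L^A$ and $M=\lfloor v^3/(K^2L)\rfloor$. Then $M/v=v^{2-1/A-o(1)}$, so
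\[v^J=N^{\kappa+o(1)},\qquad\kappa=\frac1{\mu(2-1/A)}.\]
Choose $A$ so large that $\kappa<\lambda$ and $\beta+2\kappa+1/\mu<1$. Then $M^J=N^{1/\mu+\kappa+o(1)}\le N$, and Theorem~\ref{thm:main} applies. The second term of \eqref{eq:gap} is $N^{\beta+2\kappa-1+o(1)}=o(N^{-1/\mu})$. The depth is $N^{\kappa+o(1)}\le N^\lambda$, and the size is $2^{O(L^{2A-1})}$.

For Corollary~\ref{cor:poly}, take $v=2K^2L$ and $M=2v^2$. The size is then $2^{O(L)}=N^{O(1)}$. We have $(2v)^J\le4v^9N^{1/\mu}$ and $J\ge\log N/(\mu\log(2v))$, so
\[v^{J+O(1)}\le v^{O(1)}2^{-J}N^{1/\mu}=N^{1/\mu-\Omega(1/\log\log N)}.\]
This bounds the depth and shows that $M^J\le N^{2/\mu+o(1)}\le N$. Since $\beta+3/\mu\le1$, it also makes the second term of \eqref{eq:gap} $o(N^{-1/\mu})$.

\end{document}
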